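# Semi-simplicial Models for Wait-Free Renaming

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the renaming problem, $n$ asynchronous processes must choose distinct names from a small range. With read/write registers, the optimal size $M(n)$ of this range is $2n-1$ if $n$ is a prime power, and at most $2n-2$ otherwise. The best general lower bound has been $2n-O(n^{0.525})$. We prove that $M(n)\ge 2n-\beta(n)$, where $\beta(n)\le\log_2(n+1)$ is a weighted digit sum of $n$. This bound is tight: for every $t$, infinitely many $n$ satisfy $\beta(n)=t$ and $M(n)=2n-t$. For all $n$, we determine $2n-M(n)$ up to a constant factor. The proofs use semi-simplicial models, in which the state of a group is not determined by the states of its members.

## I. Introduction

Renaming was introduced by Attiya et al. [2], and is a classical application of topology to distributed computing [3]. It is wait-free solvable with $2n-1$ names. Castañeda and Rajsbaum [4] showed that $2n-2$ names suffice exactly when $n$ is not a prime power. How many names are needed in that case has remained open. The known lower bounds reduce to a prime power $q\le n$ (Attiya and Paz [5]). This method gives $M(n)\ge n+q-1$, and hence $2n-O(n^{0.525})$ by [6].

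We approach the question with an idea from epistemic logic. Goubault, Kniazev, Ledent and Rajsbaum [1] replace simplicial complexes by chromatic semi-simplicial sets, where a group may hold information that none of its members holds. They build models in this larger class, and then *unravel* them into complexes. We do the same for protocols, and let the state of a group be a signed measure or a point of a space.

For a prime $p$, write $n=\sum a_ip^i$ in base $p$, and put
$$s_p(n)=\sum_i a_i,\qquad \beta_p(n)=a_0+\sum_{i\ge1,\ a_i>0}(2a_i-1).$$
Let $s(n)$ and $\beta(n)$ be the minima over all primes. There are two main results.

(i) For every $n$, we have $M(n)\ge 2n-\beta(n)$ (Theorem 1).

(ii) If $t\ge3$ and $s(k)\ge t$ for all $n-2t+3\le k\le n$, then $M(n)\le 2n-t$ (Theorem 2).

The two bounds coincide infinitely often for every $t$ (Theorem 3). They do not coincide for all $n$, and we do not obtain a formula valid for every $n$. Fig. 1 lists some consequences.

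| $n$ | Known bounds on $M(n)$ | This paper |
|---|---|---|
| 15 | 27 to 28 | 28 |
| 36 | 67 to 70 | 70 |
| 96 | 184 to 190 | 190 |
| 416 | 824 to 830 | 829 |
| any | $\ge 2n-O(n^{0.525})$ | $\ge 2n-\log_2(n+1)$ |

*Fig. 1. The number of names needed by $n$ processes.*

As a small example, take two processes. The formal sums of outputs $(1,2)+(3,4)$ and $(1,4)+(3,2)$ look the same to each process, but the pair can tell them apart. Formal sums therefore form a semi-simplicial set that is not a complex. In it, $\frac12(1,2)+\frac12(2,1)$ is a symmetric "solution" with only two names. No such solution exists modulo 2, and this forces a third name.

Chain maps and signed counts were applied to renaming in [4], [5], [7]. Signed tensors with equal marginals appear as the *crystals* of Ciardo and Živný [8]. The idea of combining solutions for different primes by a transfer is due to Özaydin [9]. The quantity $s(n)$ occurs in Vassiliev's bound on the complexity of root finding [10].

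*Plan of the paper.* Section II recalls the background. Section III proves the lower bound. Section IV defines homotopical models and unravels them into protocols. Section V proves the upper bound, and Section VI compares the two bounds.

## II. Preliminaries

### A. Chromatic semi-simplicial sets

Let $U$ be a finite ordered set of identifiers. Let $\mathcal K=\mathcal K_n$ be the poset of its subsets of size at most $n$, including $\varnothing$. Following [1], a *cset* is a functor $X:\mathcal K^{op}\to\mathbf{Set}$. The elements of $X(S)$ are the simplices with colour set $S$. We write $|\sigma|$ for the number of vertices of a simplex.

The *output cset* $O$ has as $O(S)$ the injections $S\to[M]=\{1,\dots,M\}$. We write $O_T$ for the part of $O$ with colours in $T$.

### B. Wait-free renaming

At most $n$ processes, with distinct identifiers from $U$, must decide distinct names in $[M]$. Let $M(n)$ be the least $M$ for which this is wait-free solvable with read/write registers for every $U$. Running one process alone until it decides shows that
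$$M(n)\ge M(n-1)+1.\tag{1}$$

A *subdivision* of $\mathcal K$ is a family of triangulated PL balls $B_T$ with disjoint interiors. The ball $B_T$ has dimension $|T|-1$, is properly coloured by $T$, and has boundary $\bigcup_{S\subsetneq T}B_S$. We use the asynchronous computability theorem [3], in the form of [11, Def. 2.2 and Thm. 4.1].

**(F1)** Renaming is solvable if and only if some subdivision of $\mathcal K$ has a colour-preserving simplicial map to $O$.

To match the usual statement, leave the outputs unconstrained when more than $n$ processes participate. Subdivisions extend to the larger faces by (F4) below, applied to a simplex.

### C. Connectivity results

**(F2)** [12] The complex of partial injections from a $d$-set to an $e$-set is $(\nu-2)$-connected, where $\nu=\min(d,e,\lfloor(d+e+1)/3\rfloor)$. In particular, $\nu\ge\min(d,m+1)$ if $e\ge d+m$ and $m\ge0$.

Let $\mathrm{Hom}(I,J)$ be the poset of families $(x(i))_{i\in I}$ of disjoint nonempty subsets of $J$, ordered by inclusion. Such families compose by taking unions.

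**(F3)** [13] If $|I|\le|J|$, then $\mathrm{Hom}(I,J)$ is $(|J|-|I|-1)$-connected.

**(F4)** [14, Thm. 2.4] Let $X$ be a simplicial complex in which the link of every simplex $\sigma$, including $\varnothing$, is $(k-|\sigma|-2)$-connected. Every simplexwise injective map from a triangulated PL $(k-2)$-sphere to $X$ extends to a simplexwise injective map from a triangulated PL ball.

## III. Signed strategies and the lower bound

### A. From protocols to signed strategies

**Definition 1.** A *signed strategy* on a cset $X$ is a family $\mu_S\in\mathbb Z[X(S)]$, for $S\in\mathcal K$, compatible with the face maps. Its *mass* is the sum of the coefficients of $\mu_\varnothing$.

**Lemma 1.** *Let $M\ge M(n)$ and let $p$ be prime. There are $\mathbb F_p$-valued functions $\mu_k$ on the injective words of length $k\le n$ over $[M]$ such that $\mu_0=1$, and summing $\mu_k$ over any one position gives $\mu_{k-1}$.*

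*Proof.* Take a subdivision as in (F1), and orient each simplex by the order of its colours. Let $c_T$ be the fundamental chain of $B_T$, with signs chosen so that $T\mapsto c_T$ is an augmented chain map. Comparing the terms of $\partial c_T$ that miss a colour $u$ shows that deleting $u$ sends $c_T$ to $c_{T\setminus u}$. The images of the $c_T$ thus form a signed strategy of mass 1 on $O$.

Reduce it modulo $p$. For large $U$, Ramsey's theorem gives an $n$-set on whose subsets $\mu_S$, read in increasing order of identifiers, depends only on $|S|$. ∎

### B. Translation-invariant forms

**Lemma 2.** *Let $f\ne0$ be a homogeneous multilinear polynomial of degree $e$ in $v$ variables. If $f(y_1+x,\dots,y_v+x)=f(y_1,\dots,y_v)$, then $v\ge2e$.*

*Proof.* Choose an $e$-set $N$ whose monomial occurs in $f$. Then $0\neq f(1_N)=f(-1_{N^c})$, so $|N^c|\ge e$. ∎

Let $G$ be the additive group scheme over $\mathbb F_p$, with coordinate $x$. The cohomology of a $G$-module $V$ is computed by the cobar complex $V\otimes\mathbb F_p[x]^{\otimes\bullet}$. Our modules have an extra grading, called *length*, in which $x$ has length 1. Write $H^{d,n}$ for the part of $H^d(G,\mathbb F_p)$ of length $n$. The ring $H^*(G,\mathbb F_p)$ is as follows [15, I.4.27].

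- For $p=2$, it is polynomial on classes $\lambda_i\in H^{1,2^i}$, $i\ge0$.
- For odd $p$, it is the exterior algebra on classes $\lambda_i\in H^{1,p^i}$, $i\ge0$, tensored with the polynomial algebra on classes $\xi_i\in H^{2,p^i}$, $i\ge1$.

**Proposition 1.** *If $H^{d,n}\ne0$, then $M(n)\ge2n-d$.*

*Proof.* Put $M=M(n)$. We compare two resolutions of $\mathbb F_p$.

Let $\mathcal A=\mathbb F_p\langle y,z\rangle$ be the free associative differential graded algebra with $y$ in degree 0 and $z=dy$. Both letters have length 1. Its part of length $k$ is the $k$-th tensor power of the acyclic complex $\mathbb F_py\to\mathbb F_pz$.

Let $\mathcal B$ consist of the polynomial differential forms in $y_1,\dots,y_M$ and $z_a=dy_a$ whose monomials use each index at most once. It is the tensor product of the complexes $\mathbb F_p\oplus(\mathbb F_py_a\to\mathbb F_pz_a)$.

The inclusions of $\mathbb F_p$ in $\mathcal A$ and $\mathcal B$ are therefore quasi-isomorphisms. The group $G$ acts on both complexes by $y\mapsto y+x$ and $y_a\mapsto y_a+x$, fixing $z$ and the $z_a$.

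For a word $w_1\cdots w_k$ in $y,z$ with $k\le n$, use Lemma 1 to define
$$\Phi(w_1\cdots w_k)=\sum_{a_1,\dots,a_k}\mu_k(a_1\cdots a_k)\,(w_1)_{a_1}\cdots(w_k)_{a_k}.$$
This lies in $\mathcal B$ because the $a_i$ are distinct. We have $\Phi(1)=1$, and $\Phi$ commutes with $d$ by the Leibniz rule. It also commutes with $G$. Indeed, replacing the letters $y$ at $j$ given positions by $x$ sums $\mu_k$ over those positions, which yields $\mu_{k-j}$.

The cobar complex in length $n$ involves only coefficients of length at most $n$. We obtain a commutative square, with hypercohomology in the bottom row:
$$\begin{array}{ccc}
H^d(\mathcal A^G)_n&\xrightarrow{\ \Phi\ }&H^d(\mathcal B^G)_n\\
\downarrow&&\downarrow\\
H^d(G,\mathcal A)_n&\xrightarrow{\ \Phi\ }&H^d(G,\mathcal B)_n .
\end{array}$$
The bottom map is the identity of $H^{d,n}$. The degree $e$ part of $\mathcal A$ is
$$\mathbb F_p[y]^{\otimes(e+1)}=\mathbb F_p[y_0]\otimes\mathbb F_p[y_1-y_0,\dots,y_e-y_0].$$
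This is a sum of regular representations, so it has no higher cohomology. Hence the left map is an isomorphism.

It follows that $\mathcal B$ contains a nonzero invariant form of degree $d$ and length $n$. In this form, the coefficient of some $z_{a_1}\cdots z_{a_d}$ is a nonzero invariant multilinear polynomial of degree $n-d$ in $M-d$ variables. Lemma 2 gives $M-d\ge2(n-d)$. ∎

**Theorem 1.** *For every $n$, we have $M(n)\ge2n-\beta(n)\ge2n-\log_2(n+1)$.*

*Proof.* Fix $p$ and write $n=\sum a_ip^i$. The class
$$\prod_{i\ge1,\ a_i>0}\lambda_i\,\xi_i^{a_i-1}$$
is nonzero; for $p=2$ no $\xi_i$ occurs. It has length $n-a_0$ and degree $\beta_p(n)-a_0$. By Proposition 1 and (1),
$$M(n)\ge 2(n-a_0)-(\beta_p(n)-a_0)+a_0=2n-\beta_p(n).$$
Finally, $\beta_2(n)=s_2(n)\le\log_2(n+1)$. ∎

### C. Conditioning on a local state

Theorem 1 is not always exact. For instance $\beta(15)=3$, but the next result gives $M(15)=28$.

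**Proposition 2.** *If $n=q+2$, with $q>1$ a power of a prime $p$, then $M(n)\ge2n-2$.*

*Proof.* Suppose $M\le2q+1$. Choose identifiers $i,j$ that decide the same name when running alone. Some interior vertex $v$ of the path $B_{\{i,j\}}$ has neighbours with different names, since otherwise all vertices of the path have the same name. Say $v$ has colour $i$. Split the names other than that of $v$ into sets $N,N'$ of size at most $q$, separating the names of the two neighbours.

For $S$ disjoint from $\{i,j\}$, consider the facets of $c_{S\cup\{i,j\}}$ that contain $v$. Let $a_S$ be the signed number of those in which all of $S\cup\{j\}$ decide in $N$. Then $a_\varnothing=\pm1$. By Ramsey's theorem, choose a $q$-set $S$ on whose subsets $a_{S'}\bmod p$ depends only on $|S'|$. We have $a_S=0$, as $|N|\le q$.

No facet has all of $S\cup\{j\}$ deciding in $N'$ either. Expand this zero count by inclusion–exclusion. The terms that do not constrain $j$ vanish, because $v\notin B_{S\cup\{i\}}$. Thus
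$$0=\sum_{S'\subseteq S}(-1)^{|S'|}a_{S'}\equiv a_\varnothing\pm a_S=\pm1\pmod p,$$
a contradiction. ∎

## IV. Homotopical models and their unraveling

From now on we work in the $\infty$-categories of spaces and spectra [16]. Functors are homotopy coherent, and limits and colimits are homotopy limits and colimits. We write $\mathbb S$ for the sphere spectrum and $\mathbb S[X]=\Sigma^\infty_+X$. A spectrum is *$c$-connective* if $\pi_j=0$ for $j<c$.

### A. Cohen–Macaulay models

Let $P$ be either $\mathcal K$ or the poset of simplices of $O$, including $\varnothing$.

**Definition 2.** A *homotopical model* is a presheaf of spaces on $P$.

A model on $O$ is the same as a model on $\mathcal K$ with a map to the cset $O$. The space $X(\sigma)$ records what a group knows beyond its names $\sigma$. We also use presheaves of spectra.

Let $y_\sigma$ be the representable presheaf, that is, the closed simplex $\sigma$. A *cell of type $(\sigma,j)$*, with $j\ge0$, is the map $y_\sigma\times S^{j-1}\to y_\sigma\times D^j$, or its analogue for spectra. We call $j$ its *dimension* and $j+|\sigma|$ its *weight*. Put $L_\sigma X=\operatorname{colim}_{\tau>\sigma}X(\tau)$.

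**Lemma 3.** *Let $X\to Y$ be a map of presheaves and let $d:P\to\mathbb N$. Then $Y$ is obtained from $X$ by attaching cells $(\sigma,j)$ with $j\ge d(\sigma)$ if and only if every latching map*
$$X(\sigma)\sqcup_{L_\sigma X}L_\sigma Y\to Y(\sigma)$$
*is $(d(\sigma)-1)$-connected. For spectra, this means that its cofibre is $d(\sigma)$-connective.*

*Proof.* The latching map of a cell $(\sigma,j)$ is $S^{j-1}\to D^j$ at $\sigma$, and an equivalence elsewhere. Conversely, go through $P$ from the top down, and attach at each $\sigma$ the cells of a relative CW approximation of its latching map. ∎

By cellular approximation, the cells can be attached in order of dimension.

**Definition 3.** A map *has weight $\ge k$* if it is obtained by attaching cells of weight at least $k$. A presheaf is *CM on $T$* if it is built from cells with colours in $T$ and weight at least $|T|$. A *CM system* is a covariant functor $T\mapsto X_T$ from $\mathcal K$ to presheaves on $O$, with $X_T$ CM on $T$.

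A cset with colours in $T$ is CM on $T$ exactly when the link of every $\sigma$ is $(|T|-|\sigma|-2)$-connected. This is the usual Cohen–Macaulay condition. CM presheaves on $T$ are closed under colimits, since these are built by attaching $X\times D^j$ along $X\times S^{j-1}$. For spectra they are also closed under extensions.

### B. Covers

The following lifting condition plays the role that functional bisimulations play in [1].

**Definition 4.** A map $Y\to X$ of models on $\mathcal K$ is a *cover* if every lifting problem against a boundary inclusion $\partial y_S\to y_S$ has a solution.

**Lemma 4.** *Let $X$ be CM on $T$, with $|T|=k$, and let $Y\to X$ be a cover. Then $Y$ is CM on $T$, and $Y\to X$ has weight $\ge k+1$.*

The case $X=y_T$ is a form of Goodwillie's dual Blakers–Massey theorem [17]. We include its proof.

*Proof.* We use induction on $k$. The case $k=0$ is clear.

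*Case $X=y_T$.* For $S\subseteq T$ and $a\in Y(S)$, let $Y_a(S')$ be the fibre of $Y(S\cup S')\to Y(S)$ over $a$, where $S'\subseteq T\setminus S$. Then $Y_a$ covers $y_{T\setminus S}$, because every inclusion of csets is obtained by attaching simplices along their boundaries. The fibre of $L_SY\to Y(S)$ over $a$ is $L_\varnothing Y_a$. Induction therefore gives the latching condition at every $S\ne\varnothing$. For $S=\varnothing$, we may assume $Y(\varnothing)=*$, and must show that $LY:=L_\varnothing Y$ is $(k-2)$-connected.

Fix $u\in T$. On the subsets of $T\setminus u$, let $Y'$ be the restriction of $Y$, and let $Z(S)=Y(S\cup u)$. Then
$$LY=LY'\sqcup_{LZ}Y(u).$$
The lifting property for the sets $S\cup u$ says that $Z\to Y'\times Y(u)$ is a cover. By induction, its target is CM on $T\setminus u$ and it has weight $\ge k$. Its latching map at $\varnothing$,
$$Y(u)\sqcup_{LZ}(LY'\times Y(u))\to Y(u),$$
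is thus $(k-1)$-connected. The map from $LY$ to the join $LY'*Y(u)$ is a pushout of this map. The join is $(k-2)$-connected, since $LY'$ is $(k-3)$-connected and $Y(u)$ is nonempty. Hence $LY$ is $(k-2)$-connected, and $Y$ is CM.

For $S\subsetneq T$, the latching map of $Y\to y_T$ goes from the cofibre of $L_SY\to Y(S)$ to a point. This cofibre is $(k-|S|-1)$-connected, so the map is $(k-|S|)$-connected. For $S=T$, the space $Y(T)$ is nonempty. So $Y\to y_T$ has weight $\ge k+1$.

*General case.* Build $X$ from cells $(S,j)$ with $j+|S|\ge k$. Pullbacks of presheaves preserve colimits. Hence $Y$ is built by attaching, for each such cell $e$, a copy of $Y_e\times D^j$ along $Y_e\times S^{j-1}$, where $Y_e=Y\times_Xy_S$. By the first case $Y_e$ is CM on $S$, so $Y$ is CM on $T$.

Likewise, $Y\to X$ is a composite of pushouts of the pushout-products of $Y_e\to y_S$ with $S^{j-1}\to D^j$. These have weight $\ge|S|+1+j\ge k+1$. ∎

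### C. Unraveling

**Proposition 3.** *If there is a CM system of spaces $X$ with every $X_T(\varnothing)$ nonempty and connected, then renaming is solvable.*

*Proof.* We construct csets $D_T$, each with one empty simplex, and natural covers $D_T\to X_T$. Start from a point of $X_\varnothing(\varnothing)$.

For $T\ne\varnothing$, begin with $\bigcup_{S\subsetneq T}D_S$. Each $D_S$ was obtained by attaching simplices to the earlier ones, so this union is their homotopy colimit and maps to $X_T$. For each nonempty $S\subseteq T$, in order of size, attach one $S$-simplex for every homotopy class of lifting problems against $\partial y_S\to y_S$. The result is a cover $D_T\to X_T$, and $D_T$ is CM on $T$ by Lemma 4.

Many simplices of $D_T$ may share their vertices. However, its standard chromatic subdivision $\mathrm{Ch}\,D_T$ is a simplicial complex. Its vertices are the pairs $(u,\sigma)$ with $u$ a colour of $\sigma$, so the vertices of a simplex determine its carrier. There are natural colour-preserving maps $\mathrm{Ch}\,D_T\to D_T\to O$. The link of a simplex $\tau$ with carrier $\sigma$ is the join of a $(|\sigma|-|\tau|-1)$-sphere with the link of $\sigma$. Hence $\mathrm{Ch}\,D_T$ is CM on $T$.

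By (F4) and induction on $T$, there are balls $B_T$ with compatible simplexwise injective maps to $\mathrm{Ch}\,D_T$. Pull back the colours and apply (F1). ∎

## V. The upper bound

**Theorem 2.** *Let $t\ge3$ and $n>2t-3$. If $s(k)\ge t$ for all $n-2t+3\le k\le n$, then $M(n)\le2n-t$.*

Throughout this section, assume these hypotheses and put
$$M=2n-t,\qquad m=n-t,\qquad h=2t-3.$$
Since $n-h\ge2^t-1$, we have $n\ge2t$ and $m\ge h$. By (F2), the link of $\sigma$ in $O_T$ is
$$\big(\min(|T|-|\sigma|,\,m+1)-2\big)\text{-connected}.\tag{2}$$
In particular, $O_T$ is CM on $T$ when $|T|\le h$.

If the processes were divided in advance into $t$ classes of known sizes, each class could save one name. We form an integer combination of such divisions in spectra, and then return to spaces. The return is possible only for more than $h$ participants. We therefore need all the divisions to agree when there are at most $h$, without spending any extra name.

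### A. Stable strategies

A *stable strategy* on a cset $C$ is an element of $\pi_0\lim_T\mathbb S[C(T)]$. Its *mass* is its image in $\pi_0\mathbb S=\mathbb Z$.

For a composition $\lambda=(n_1,\dots,n_r)$ of $n$, let $C_\lambda(T)$ be the set of maps $\alpha:T\to[r]$ with $|\alpha^{-1}(i)|\le n_i$ for all $i$. Class $i$ is *full* if equality holds.

**Lemma 5.** *$C_\lambda$ has a stable strategy of mass $n!/(n_1!\cdots n_r!)$.*

*Proof.* First let $\lambda=(a,b)$. By Pascal's rule,
$$\mu_T(\alpha)=\binom{n-|T|}{a-|\alpha^{-1}(1)|}$$
is a signed strategy of mass $\binom na$. We lift it along $\mathbb S\to H\mathbb Z$, whose fibre $F$ is 1-connective. It suffices to show that $\lim_TF\wedge\mathbb S[C_\lambda(T)]$ is 0-connective.

Let $|T|=k\ge1$. The part of $C_\lambda$ with colours in $T$ is a subcomplex of the boundary of the $k$-dimensional cross-polytope. Its complement consists of the points with more than $a$ positive coordinates, and those with more than $b$ negative coordinates. These two open sets are disjoint, and each is empty or contractible. By Alexander duality, the subcomplex has no reduced homology below degree $k-2$.

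The cube $(\mathbb S[C_\lambda(S)])_{S\subseteq T}$ thus has $(k-1)$-connective total cofibre, and so $(-1)$-connective total fibre. The limit over $\mathcal K$ is a finite iterated extension of $\mathbb S$ and these total fibres. It becomes 0-connective after smashing with $F$, as required.

In general, let $\lambda'$ arise from $\lambda$ by splitting $n_r=a+b$. Apply the two-class strategy to $\alpha^{-1}(r)$, naturally in $(T,\alpha)$, and sum over $\alpha$. This gives a map of presheaves $\mathbb S[C_\lambda]\to\mathbb S[C_{\lambda'}]$ that multiplies masses by $\binom{a+b}a$. The claim follows by induction. ∎

For a prime $p\le n$, let $\lambda(p)$ have $a_i$ parts equal to $p^i$, where $n=\sum a_ip^i$. Its multinomial coefficient is prime to $p$, by Kummer's theorem. These coefficients divide $n!$, so their greatest common divisor is 1. Therefore
$$C=\coprod_{p\le n}C_{\lambda(p)}$$
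has a stable strategy of mass 1.

If $|T|\le h$, then every $\alpha\in C_{\lambda(p)}(T)$ leaves at least $t$ classes non-full. Indeed, the capacities of the non-full classes add up to some $k\ge n-h$, and their number is $s_p(k)\ge t$.

### B. Renaming with classes

**Lemma 6.** *There is a functor $(T,\alpha)\mapsto V_{T,\alpha}$ from the poset of simplices of $C$ to homotopical models on $O$, with $V_{T,\alpha}$ CM on $T$. Moreover, the maps $V_{T,\alpha}\to O_T$ have a natural section over the simplices with $|T|\le h$.*

*Proof.* We treat each $\lambda(p)=(n_1,\dots,n_r)$ separately.

*One class.* Fix a capacity $a$. For $T\in\mathcal K_a$, let $J_T$ be a set of $\max(0,2(a-|T|)-1)$ *slots*, reserved for the processes yet to come. Define a category $\mathcal H_a$, enriched in posets, with the same objects as $\mathcal K_a$. Apart from identities, its morphisms are
$$\mathcal H_a(T,T')=\mathrm{Hom}\big((T'\setminus T)\sqcup J_{T'},\,J_T\big)\qquad(T\subsetneq T'),$$
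composed by taking unions. By (F3), this poset is $(g-2)$-connected, where $g=|T'\setminus T|$.

We choose a coherent functor $\mathcal K_a\to\mathcal H_a$ that is the identity on objects, by induction on $g$. For $T\subsetneq T'$, the shorter intervals prescribe a map from the order complex of the open interval $(T,T')$ to $\mathcal H_a(T,T')$. We must extend this map to the cone. The order complex is a $(g-2)$-sphere, so this is possible.

*The functor.* Let $J_{T,\alpha}$ be the disjoint union of the slot sets of the classes. For $\sigma\in O_T$, let $V_{T,\alpha}(\sigma)$ be the nerve of
$$\{x\in\mathrm{Hom}(T\sqcup J_{T,\alpha},[M]) : \sigma(u)\in x(u)\text{ for every colour $u$ of }\sigma\}.$$
For other $\sigma$, let it be empty. Morphisms of $\prod_i\mathcal H_{n_i}$ act by composition, leaving $x(u)$ unchanged for $u\in T$. With the choices above, this makes $V$ a functor of $(T,\alpha)$.

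The model $V_{T,\alpha}$ is the colimit over $x$ of the joins of the nonempty sets $x(u)$, $u\in T$. Each join is CM on $T$, and hence so is $V_{T,\alpha}$.

*The section.* Let $|T|=k\le h$. At least $t$ classes are non-full, so $|J_{T,\alpha}|\le2(n-k)-t$. Thus
$$M-|T\sqcup J_{T,\alpha}|\ge k.$$
Shrinking $x(u)$ to $\{\sigma(u)\}$ retracts $V_{T,\alpha}(\sigma)$ onto the Hom poset with the processes and names of $\sigma$ removed. By (F3), $V_{T,\alpha}(\sigma)$ is $(k-1)$-connected for all $\sigma\in O_T$.

By induction, the section is already given on $\bigcup_{S\subsetneq T}O_S$. It remains to extend it from $\partial y_\tau$ to $y_\tau$ for each facet $\tau$ of $O_T$. This inclusion has one cell $(\sigma,k-|\sigma|)$ for each face $\sigma$ of $\tau$. All these cells have dimension at most $k$, so the extension exists. ∎

**Lemma 7.** *There is a CM system of spectra $E$ with a natural map $E_T\to\mathbb S[O_T]$ that has a natural section for $|T|\le h$.*

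*Proof.* Let $E$ be the right Kan extension of $\mathbb S[V]$ along $(T,\alpha)\mapsto T$. This projection is a discrete fibration, so
$$E_T=\prod_{\alpha\in C(T)}\mathbb S[V_{T,\alpha}].$$
The product is finite, so it is CM on $T$.

By duality for finite sets, a stable strategy on $C$ is a natural family of maps $\mathbb S^{C(T)}\to\mathbb S$. Take one of mass 1. Its composite with the diagonal is naturally homotopic to the identity, because $\mathcal K$ is contractible. We use the map
$$E_T\to\mathbb S^{C(T)}\wedge\mathbb S[O_T]\to\mathbb S[O_T].$$
For $|T|\le h$, the sections of Lemma 6 lift the diagonal of $\mathbb S[O_T]$ to $E_T$. This lift is the required section. ∎

### C. From spectra to spaces

Put $\gamma_T=\min(m,\,|T|-t+1)$.

**Lemma 8.** *The map of Lemma 7 factors naturally as $E_T\to W_T\to\mathbb S[O_T]$, where $W$ is a CM system and the fibre of the second map is pointwise $\gamma_T$-connective.*

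*Proof.* Let $Q_T$ be the cofibre of $E_T\to\mathbb S[O_T]$. By (2) and Lemma 3, it is built from cells $(\sigma,j)$ with $j\ge\min(|T|-|\sigma|,m+1)$. Let $Q'_T$ consist of the cells of dimension at most $\gamma_T$; it is zero if $\gamma_T<0$. Since $\gamma_T\le m$, the presheaf $Q'_T$ is CM on $T$. The quotient $Q_T/Q'_T$ is pointwise $(\gamma_T+1)$-connective.

We make $Q'\to Q$ natural by induction on $T$. The colimit of the $Q'_S$ over $S\subsetneq T$ is built from the suspensions $\Sigma^rQ'_{S_0}$, one for each chain $S_0\subsetneq\dots\subsetneq S_r\subsetneq T$. Its cells have dimension at most
$$\gamma_{S_0}+|T|-|S_0|-1\le|T|-t\le\gamma_T.$$
Its map to $Q_T/Q'_T$ is therefore null, and its map to $Q_T$ lifts to $Q'_T$.

Set $W_T=\mathbb S[O_T]\times_{Q_T}Q'_T$. This is an extension of $Q'_T$ by $E_T$, so it is CM on $T$. The cofibre of $W_T\to\mathbb S[O_T]$ is $Q_T/Q'_T$. ∎

*Proof of Theorem 2.* For $\sigma\in O_T$, let $X_T(\sigma)$ be the fibre of $\Omega^\infty W_T(\sigma)\to\Omega^\infty\mathbb S$ over 1. For other $\sigma$, let it be empty. We claim that $X_T$ is CM on $T$ when $k=|T|>h$.

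Here $k\ge2t-2$ and $n\ge2t$, so $2\gamma_T\ge k\ge4$. Let $F$ be the fibre of $W_T(\sigma)\to\mathbb S$. It is $\gamma_T$-connective, so $X_T(\sigma)$ is nonempty, equivalent to $\Omega^\infty F$, and simply connected. After choosing a base point, the counit $\mathbb S[X_T(\sigma)]\to W_T(\sigma)$ is the sum of $\mathrm{id}_{\mathbb S}$ and $\Sigma^\infty\Omega^\infty F\to F$. By Freudenthal's theorem, its fibre is $2\gamma_T$-connective, and hence $k$-connective. A pointwise $k$-connective presheaf on $O_T$ is CM on $T$. So $\mathbb S[X_T]$ is CM on $T$.

Now let $d=k-|\sigma|$. We must show that $L_\sigma X_T\to X_T(\sigma)$ is $(d-1)$-connected, and we have just shown this in homology. The values of $X_T$ on $O_T$ are simply connected, so the map from $L_\sigma X_T$ to the link of $\sigma$ is 2-connected. By (2), $L_\sigma X_T$ is $\min(d-2,1)$-connected. This settles $d\le2$. For $d\ge3$, both spaces are simply connected and the relative Hurewicz theorem applies. The claim follows.

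For $|T|\le h$, the section of Lemma 7 gives natural maps $O_T\to X_T$ by adjunction. These $T$ form a lower set of $\mathcal K$. We may therefore replace $X_T$ by $O_T$ for $|T|\le h$ and still have a functor. The result is a CM system whose values at $\varnothing$ are nonempty and connected. Proposition 3 completes the proof. ∎

## VI. Tightness of the bounds

**Corollary 1.** *For every $n$, we have $\;1+\lfloor s(n)/3\rfloor\le 2n-M(n)\le2s(n)-1$.*

*Proof.* The right inequality follows from Theorem 1, since $\beta_p\le2s_p-1$. For the left one, put $t=1+\lfloor s(n)/3\rfloor$. The cases $t\le2$ are known [2], [4]. Otherwise $s(n-j)\ge s(n)-j\ge t$ for $j\le2t-3$, and Theorem 2 applies. ∎

**Example 1.** We have $416=2^8+2^7+2^5$, so $\beta(416)\le3$. None of $413,\dots,416$ has the form $p^a$ or $p^a+p^b$. Hence $M(416)=829=2\cdot416-3$.

**Theorem 3.** *For every $t\ge1$, there are infinitely many $n$ with $\beta(n)=t$ and $M(n)=2n-t$.*

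*Proof.* For $t=1$ take the primes. For $t=2$ take $n=3\cdot2^i$ with $i\ge1$, and use Theorem 1 and [4].

Let $t\ge3$. Choose a prime $r>2t$ and put
$$F(X)=X^r+X^{t-1}+\dots+X.$$
For a prime $P$, the number $n=F(P)$ has $\beta(n)\le t$. By Theorem 1, it suffices to find infinitely many $P$ for which $n$ satisfies the hypothesis of Theorem 2.

If the hypothesis fails, then $F(P)=f(p)$ for some prime $p$ and some $f\in\mathbb N[Y]$. Here the constant term of $f$ is at most $3t$, and its other coefficients sum to less than $t$. We bound the number of such $P\le B$ according to the degree of $f$.

*Degree above $2r$.* There are $O(B^{1/2})$ choices of $p$ and $O((\log B)^t)$ choices of $f$. Each pair determines at most one $P$.

*Degree between 2 and $2r$.* There are finitely many $f$. We check that $f(Y)-F(X)$ has no root in $\mathbb Q(X)$. A root would be a polynomial, and it would be linear because $r$ is prime. Then $f(Y)=F(uY+v)$ with $u\ne0$. This has at least $t$ nonconstant terms, whether or not $v=0$, while $f$ has fewer.

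The integers $P$ for which $f(Y)=F(P)$ has a rational root therefore form a thin set. A thin set contains $O(B^{1/2})$ positive integers up to $B$ [18, §9.7].

*Degree at most 1.* Here $F(P)-j=ap$ with $0\le j\le3t$ and $a<t$. For $j=0$ this is impossible when $P$ is large, since $P$ divides $F(P)$. For $1\le j\le3t$, choose distinct primes $\ell_j>3t$ such that $F-j$ has a root modulo $\ell_j$. This root is nonzero. Restrict $P$ to these residue classes. Then $\ell_j$ divides $ap$, so $a=0$ or $p=\ell_j$, and $P$ is bounded.

The chosen progression contains at least a constant times $B/\log B$ primes up to $B$. Only $B^{1/2+o(1)}$ of them have been excluded. ∎

## VII. Conclusions and future work

Wait-free renaming needs at least $2n-\log_2(n+1)$ names, and the number of names that can be saved is governed by the digits of $n$ in prime bases. Both bounds come from models in which a group holds more information than its members. Signed measures give the obstruction, and homotopical models unravel into protocols that meet it.

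The exact value of $M(n)$ for every $n$ remains open. Theorem 1, Proposition 2 and [4] determine it for $n\le21$, and leave $M(22)\in\{41,42\}$. Two gaps remain in general: the difference between $s$ and $\beta$ when a digit exceeds 1, and the role of the integers just below $n$, which Proposition 2 shows to be real. Our protocols also come with no useful bound on the number of rounds.
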